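\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Def}[theo]{Definition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title[Critical exponents for a damped wave equation]{Critical exponents and sharp lifespan for the wave equation with the scale-invariant damping and combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small, compactly supported solutions of
\[
(E)\qquad u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p+|u|^q\quad\mbox{in }\R^N\times[0,\infty).
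\]
We prove blow-up for $p\le1+\frac1{N+1}$ and every $\mu>0$. Hence the shifted Glassey exponent $p_G(N+\mu)$, which was conjectured to be critical, is not critical when $\mu>N+3$. For $N\le3$ and all $\mu>0$, $p,q>1$, we show that small data global existence holds if and only if
\begin{gather*}
p>\max\{p_G(N+\mu),1+\tfrac1{N+1}\},\qquad q>\max\{q_S(N+\mu),1+\tfrac2N\},\\
(q-1)((N+\mu-1)p-2)\ge4,
\end{gather*}
where $q_S$ is the Strauss exponent. If only the last condition fails, the lifespan bound of Hamouda and Hamza is sharp. For $(E)$ without the term $|u|^q$, we find the critical exponent and the sharp lifespan in every dimension, with radial data when $N\ge4$.
\end{abstract}

\section{Introduction}

This article deals with the Cauchy problem
\begin{equation}\label{G}
\left\{\begin{array}{l}
\displaystyle u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=a|u_t|^p+b|u|^q\quad\mbox{in }\R^N\times[0,\infty),\\[2mm]
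u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x).
\end{array}\right.
\end{equation}
Here $N\ge1$, $p,q>1$, $\mu\ge0$ and $a,b\in\{0,1\}$. The real-valued functions $f,g$ are supported in $\{|x|\le R\}$, and $\e>0$ is small.

We begin with $\mu=0$. For $(a,b)=(0,1)$, the critical power is the Strauss exponent $q_S(N)$, the positive root of $(N-1)q^2-(N+1)q-2=0$. For $(a,b)=(1,0)$, Glassey's conjecture predicts the critical power
\[
p_G(N)=1+\frac2{N-1}.
\]
Its existence part is known for $N=2,3$ \cite{HT,Tz}, and for radial data with $p<1+\frac2{N-2}$ when $N\ge4$ \cite{HWY1}. For $(a,b)=(1,1)$, Han and Zhou \cite{HZ} found the additional blow-up region
\[
\lambda(p,q,N):=(q-1)\big((N-1)p-2\big)<4 .
\]
Hidano, Wang and Yokoyama \cite{HWY2} showed that this region is optimal for $N=2,3$, with global existence on its boundary.

Next, let $\mu>0$ and $(a,b)=(0,1)$. The expected critical power is
\[
q_c:=\max\Big\{q_S(N+\mu),\,1+\frac2N\Big\}.
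\]
Blow-up for $q\le q_c$ is known; see \cite{Wak,IS,TL}. Global existence for $q>q_c$ is known for $N=1$ \cite{DA} and in many other cases. According to \cite{LXY}, for $N=3$ it remained open when $\mu=1$, when $2\le\mu<14/5$, and for nonradial data when $14/5\le\mu<3$.

For $\mu>0$ and $(a,b)=(1,0)$, Hamouda and Hamza \cite{HH}, improving on \cite{LT,PT}, proved blow-up for $p\le p_G(N+\mu)$. They conjectured that this exponent is critical, and it has since been quoted as such \cite{NP}. Fino and Hamza \cite{FH} confirmed the conjecture for $N=1$, $\mu\le2$. For $N=2,3$ they obtained global solutions when $p>1+2/\mu$ and $\mu\le1$, and when $p\ge3$ and $\mu>1$.

Finally, for $\mu>0$ and $(a,b)=(1,1)$, the main theorem of \cite{HH} gives blow-up and a lifespan bound when $\lambda(p,q,N+\mu)<4$. That paper also asks whether solutions are global when $\lambda(p,q,N+\mu)=4$. We know of no earlier result showing that this curve, or this bound, is optimal.

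We answer these questions here. Set
\[
d=\frac{N+\mu-1}2,\qquad d_*=\min\{d,N+1\},
\]
\[
p_c:=1+\frac1{d_*}=\max\Big\{p_G(N+\mu),\,1+\frac1{N+1}\Big\}.
\]
The time derivative of a linear solution has size $t^{-d}$ near the light cone. When $\mu>1$, it has size $t^{-N-1}$ well inside the cone. The exponent $p_G(N+\mu)=1+1/d$ reflects only the first rate. We detect the second one through the moment $\int|x|^2u\,dx$, and this gives blow-up for all $p\le p_c$. For existence, we cut the cone into dyadic blocks and prove a linear estimate between two blocks which loses neither derivatives nor decay. The nonlinear problem then reduces to a numerical inequality.

Section \ref{main} contains the statements, and Section \ref{aux} the linear and nonlinear estimates. The blow-up result is proved in Section \ref{sblow} and the existence results in Section \ref{sex}. Section \ref{shigh} shows that some restriction is needed in high dimensions. The Appendix collects the facts that we use about special functions.

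\section{Main Results}\label{main}

From now on $\mu>0$ and $a=1$.

\begin{Def}
A weak solution of \eqref{G} on $[0,T)$ is a function
\[
u\in C([0,T),H^1(\R^N))\cap C^1([0,T),L^2(\R^N)),
\]
supported in $\{|x|\le t+R\}$, which takes the initial data, has $\cF(u):=|u_t|^p+b|u|^q\in L^1_{loc}(\R^N\times[0,T))$, and solves the equation in the sense of distributions. The lifespan $T_\e$ is the supremum of the $T$ for which a weak solution exists.
\end{Def}

We write $\lambda=\lambda(p,q,N+\mu)$, and we note that
\begin{equation}\label{equiv}
\lambda\ge4\iff dp-1\ge\frac2{q-1},\qquad q>q_S(N+\mu)\iff dq-1>\frac2{q-1}.
\end{equation}

\begin{theo}\label{blow}
Let $N\ge1$ and $0<\e\le1$. Let $f\in H^1$ and $g\in L^2$ be nonnegative, with $f\not\equiv0$ and $g\not\equiv0$.

{\rm(i)} For $b\in\{0,1\}$ we have
\begin{equation}\label{life1}
T_\e\le\begin{cases}C\e^{-\frac{p-1}{1-d_*(p-1)}}&\mbox{if }p<p_c,\\ \exp\big(C\e^{-(p-1)}\big)&\mbox{if }p=p_c.\end{cases}
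\end{equation}

{\rm(ii)} Let $b=1$. If $q\le q_c$, then $T_\e<\infty$. If $\lambda<4$, then
\begin{equation}\label{life2}
T_\e\le C\e^{-\frac{2p(q-1)}{4-\lambda}}.
\end{equation}
\end{theo}

For existence we take $f,g\in C_0^\infty(\R^N)$, of any sign, and we assume one of the following. The conditions on $q$ are omitted when $b=0$.
\begin{itemize}
\item[(H1)] $\min\{p,q\}>\frac{N-1}2$. \emph{This always holds when $N\le3$.}
\item[(H2)] $N\ge4$, $f$ and $g$ are radial, $(N-2)(p-1)<2$ and $(N-4)(q-1)<4$.
\end{itemize}

\begin{theo}\label{comb}
Let $b=1$, $p>p_c$ and $q>q_c$. Assume {\rm(H1)} or {\rm(H2)}, and let $\e$ be small enough. If $\lambda\ge4$, then \eqref{G} has a global weak solution. If $\lambda<4$, then
\[
T_\e\ge c\,\e^{-\frac{2p(q-1)}{4-\lambda}}.
\]
\end{theo}

\begin{theo}\label{der}
Let $b=0$. Assume {\rm(H1)} or {\rm(H2)}, and let $\e$ be small enough. If $p>p_c$, then \eqref{G} has a global weak solution. If $p\le p_c$, then the reverse of \eqref{life1} holds, with a constant $c>0$ in place of $C$.
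\end{theo}

The constants $c,C$ do not depend on $\e$. Under (H1), the solutions that we construct have $u$ and $u_t$ bounded on bounded time intervals, and the energy inequality shows that they are unique in this class. The next result shows that this conclusion can fail in high dimensions, even for $p>p_c$.

\begin{theo}\label{high}
Let $b=0$, let $p\ge3$ be an odd integer, and let $N\ge2p+4$. There exist radial $f,g\in C_0^\infty(\R^N)$ such that, for every small $\e>0$, \eqref{G} has no weak solution on $[0,1)$ with $u_t$ bounded.
\end{theo}

\begin{rem}
Let $b=1$, and let $N\le3$, or $N=4$ with radial data. If $q>q_c$, then (H1) or (H2) holds. So the classification is complete: small smooth data always give global solutions if and only if
\[
p>p_c,\qquad q>q_c,\qquad \lambda\ge4 .
\]
For $b=0$, the radial case (H2) covers all $p\le p_c$ and an interval above $p_c$, for every $N\ge4$.
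\end{rem}

\begin{rem}
The new part of Theorem \ref{blow} is (i) for $\mu>N+3$. In that range $p_c>p_G(N+\mu)$, so the conjecture of \cite{HH} is false. Theorem \ref{der} proves the conjecture for $\mu\le N+3$, under (H1) or (H2). The bound \eqref{life2}, and \eqref{life1} for $\mu\le N+3$, are due to \cite{HH}. The range $q\le q_c$ is known for $a=0$. We include short proofs of these facts because the classification needs them for \eqref{G} with $a=1$.
\end{rem}

\begin{rem}
If the terms containing $p$ are deleted from Section \ref{sex}, one obtains global existence for $(a,b)=(0,1)$ and $q>q_c$, under (H1) or (H2) with the conditions on $p$ omitted. This covers all $\mu>0$ and all $q>q_c$ for $N\le4$, without symmetry. In particular it covers the cases left open in \cite{LXY}.
\end{rem}

\begin{rem}
Two questions are left open. The first is global existence of weak solutions when $N\ge4$ and neither (H1) nor (H2) holds; Theorem \ref{high} excludes only solutions with bounded $u_t$. The second is the sharp lifespan for $b=1$ when $p\le p_c$ or $q\le q_c$.
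\end{rem}

\section{Some auxiliary results}\label{aux}

Put $m=\frac{N-1}2$, $r=|x|$, $\Box=\p_t^2-\Delta$ and $\p_\pm=\p_t\pm\p_r$. We write $A\asymp B$ if $cB\le A\le CB$.

In this section and in Section \ref{sex}, time is translated so that the data are given at $t_0=R+1$. With $\bar t=t-R\asymp t$, the linear operator is
\[
P=\Box+\mu\bar t^{-1}\p_t,
\]
and solutions are supported in $\{y\ge1\}$, where $y=t-r$. We denote by $EF$ the solution of $Pu=F$ with zero data at $t_0$. We also set
\[
\kappa_0=\min\{d,N-d\}\quad\mbox{if }\mu\ne1 .
\]
If $\mu=1$, then $\kappa_0$ is a positive number below $d=N/2$, taken as close to $N/2$ as needed.

The first lemma gives a gain for sources that lie in a thin layer near the cone. Its multiplier is the sum of the scaling field and Morawetz's conformal field.

\begin{lem}\label{energy}
Let $0<L\le S$. Let $V$ be a smooth vector-valued function which vanishes for $t\le S/2$ and for $y\le0$. Suppose that $|\Box V|\le G+C_0t^{-2}|V|$, where $G$ vanishes outside $\{t\le2S,\ y\le4L\}$. Then, for $0<\ell\le64S$ and all $t$,
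\[
\big\||V(t)|+\ell|\p V(t)|\big\|_{L^2(\ell/4\le y\le4\ell)}\le C(\ell SL)^{1/2}\|G\|_{L^2(\R^{N+1})}.
\]
\end{lem}

\begin{proof}
By scaling we take $S=1$, and we work in $t\ge1/2$, $0\le y\le256$. Let $\phi=t^mV$ and $H=\Box\phi-2mt^{-1}\phi_t$. Then $|H|\le t^mG+Ct^{-2}|\phi|$. Define
\[
X=(t+t^2+r^2)\p_t+(1+2t)x\cdot\nabla=\tfrac12(w_+\p_++w_-\p_-),
\]
where $w_\pm=(t\pm r)+(t\pm r)^2$. Thus $w_+\asymp t^2$ and $w_-\asymp y$. With $\nabla^\top$ the angular part of the gradient, put
\begin{gather*}
\cQ=|\phi_t|^2-|\nabla\phi|^2=\p_+\phi\cdot\p_-\phi-|\nabla^\top\phi|^2,\\
e=\phi_t\cdot X\phi-\tfrac12(t+t^2+r^2)\cQ,\qquad J_i=\p_i\phi\cdot X\phi+\tfrac12(1+2t)x_i\cQ .
\end{gather*}
Differentiation gives $\p_te-\operatorname{div}J=\Box\phi\cdot X\phi-m(1+2t)\cQ$. Hence
\begin{equation}\label{id}
\p_t(t^{-2m}e)-\operatorname{div}(t^{-2m}J)=t^{-2m}\Big(H\cdot X\phi-m\frac{t^2-r^2}{t}\cQ\Big).
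\end{equation}
The energy density $e$ and the flux density $j=e+J\cdot x/r$ satisfy
\begin{align*}
4e&=w_+|\p_+\phi|^2+w_-|\p_-\phi|^2+(w_++w_-)|\nabla^\top\phi|^2,\\
2j&=w_+|\p_+\phi|^2+w_-|\nabla^\top\phi|^2 .
\end{align*}
The integral of \eqref{id} over $\{t'\le t,\ y\le z\}$ is
\[
\cE(t,z)=\int_{y\le z}e(t,x)\,t^{-2m}dx+\int_{y=z,\ t'\le t}j\,(r/t')^{2m}\,d\omega\,dt',
\]
where $\omega=x/r$. Let $\cE^*(t,z)$ be the supremum of $\cE(t',z')$ over $t'\le t$ and $z'\le z$.

We claim that
\begin{equation}\label{trace}
(r/t)^{2m}\int_{S^{N-1}}|\phi(t,r\omega)|^2d\omega\le C\cE^*(t,y).
\end{equation}
For $y\le1/4$, integrate $\p_+\phi$ along the outgoing ray, starting at time $1/2$. On this ray $r\asymp t$, and the Cauchy--Schwarz inequality bounds $|\phi|^2$ by $2\int t'^2|\p_+\phi|^2dt'$. For $y>1/4$, integrate $\p_r\phi$ at fixed time, inward from $y=1/4$. There $|\p_r\phi|^2\le Ce$, and the weight $r^{2m}$ is smallest at the endpoint. This proves \eqref{trace}.

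The formulas for $e$ and $j$ give $|X\phi|^2\le C(t^2j+ye)$ and
\[
y|\cQ|+t^{-2}|\phi||X\phi|\le C\big(j+t^{-2}e+t^{-2}|\phi|^2\big).
\]
By the first inequality, the integral of $|X\phi|^2$ over the part of the support of $G$ in $\{t'\le t,\ y\le z\}$ is at most $CL\cE^*(t,z)$. So the term containing $G$ in \eqref{id} contributes at most $C\|G\|_{L^2}(L\cE^*)^{1/2}$. Using \eqref{trace} for the other terms, we get
\[
\cE^*(t,z)\le CL\|G\|_{L^2}^2+C\int_{1/2}^t\cE^*(t',z)\frac{dt'}{t'^2}+C\int_0^z\cE^*(t,z')\,dz'.
\]
Multiply by $\exp(-\Lambda(z-1/t))$ and take the supremum over $z\le256$ and $t$ in a bounded interval. For a large fixed $\Lambda$ both integrals are absorbed. Therefore $\cE^*\le CL\|G\|_{L^2}^2$, uniformly in $t$. The lemma follows from \eqref{trace} and $e\ge cy|\p\phi|^2$.
\end{proof}

We now introduce the blocks. Fix a smooth $\chi\ge0$, supported in $[\frac23,\frac32]$ and equal to $1$ near $1$, with $\sum_{i\in\mathbb Z}\chi(2^i\,\cdot)=1$ on $(0,\infty)$. Fix $\tilde\chi\in C_0^\infty((\frac12,2))$ equal to $1$ on $[\frac23,\frac32]$. A \emph{block} is a pair $Q=(T,\ell)$ with $T=2^it_0$ and $\ell=2^{-n}T\ge\frac14$, where $i,n\ge0$ are integers. It is \emph{central} if $n=0$. Put
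\[
\chi_Q=\chi(t/T)\chi(2^ny/t),\qquad \tilde\chi_Q=\tilde\chi(t/T)\tilde\chi(2^ny/t).
\]
The $\chi_Q$ sum to $1$ on $\{t\ge t_0,\ y\ge1\}$. On the support of $\tilde\chi_Q$ we use the coordinates
\[
s=t/T,\qquad \xi=x/T\ \mbox{ if }n=0,\qquad \xi=2^n(y/t)\,\omega\ \mbox{ if }n\ge1.
\]
There $t\asymp T$, $\ell/4\le y\le4\ell$ and $dx\asymp T^{N-1}\ell\,d\xi$.

Let $\Gamma$ denote Klainerman's fields $t\p_t+x\cdot\nabla$, $t\p_i+x_i\p_t$ and $x_i\p_k-x_k\p_i$. On each block, the families $\Gamma$ and $(\p_s,\nabla_\xi)$ are combinations of one another, and $\ell\p_t,\ell\p_i$ are combinations of either family. The coefficients and all their $(s,\xi)$-derivatives are bounded uniformly in $Q$. This is clear for $n=0$. For $n\ge1$, with $Y=y/t$, it follows from
\begin{gather*}
t\p_t+x\cdot\nabla=s\p_s,\qquad -y\p_r=\xi\cdot\nabla_\xi,\\
t\p_i+x_i\p_t=\omega_i\big((1-Y)s\p_s-(2-Y)\xi\cdot\nabla_\xi\big)+(1-Y)^{-1}(\nabla_\omega)_i .
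\end{gather*}

Under (H1), fix $\sigma$ with $\frac N2<\sigma<\min\{p,q\}+\frac12$. Under (H2), take $\sigma=1$ and consider only radial functions. Let $H^\sigma_Q$ be the Sobolev space in the variables $(s,\xi)$ on the half-space $s>t_0/T$. Define
\[
[F]_Q=\|\chi_QF\|_{H_Q^\sigma},\qquad \|u\|_Q=\sum_{w\in\{u,\,\ell u_t\}}\big(\|\tilde\chi_Qw\|_{H_Q^\sigma}+\|\tilde\chi_Qw\|_{L^\infty}\big).
\]

Under (H2) we modify these norms on the central blocks, following \cite{HWY1}. Choose $\gamma\in(0,\frac12)$ and $\beta>\frac{N-4}2$ such that
\begin{equation}\label{gam}
(N-2)(p-1)\le4\gamma,\qquad \beta(q-1)\le1+2\gamma,\qquad 2\beta q<N .
\end{equation}
For central $Q$ we then put $[F]_Q=[\chi_QF]_*$ and $\|u\|_Q=\|\tilde\chi_Qu\|_*$, where, in the variables $(s,\xi)$,
\begin{align*}
[G]_*&=\sum_{|\alpha|\le1}\big\||\xi|^\gamma\p^\alpha G\big\|_{L^2},\\
\|U\|_*&=\sum_{|\alpha|\le2}\Big(\sup_s\|\p^\alpha U(s)\|_{L^2}+\big\||\xi|^{-\gamma}\p^\alpha U\big\|_{L^2}\Big).
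\end{align*}

\begin{lem}\label{block}
If $F$ is supported in $\{y\ge1\}$, then for every block $(T,\ell)$,
\[
T^d\|EF\|_{(T,\ell)}\le C\sum_{S\le4T,\ L\le16\ell}S^{d+1}L\,(1+\ell/S)^{-\kappa_0}[F]_{(S,L)},
\]
where the sum is over blocks $(S,L)$.
\end{lem}

\begin{proof}
Let $Q=(T,\ell)$, $Q'=(S,L)$ and $u=E(\tilde\chi_{Q'}h)$. By finite propagation speed, $u$ is supported in $\{t\ge S/2,\ y\ge L/4\}$. So it vanishes on the block $Q$ unless $S\le4T$ and $L\le16\ell$.

\smallskip\noindent\textbf{Step 1: integer orders.} We show that, for every integer $k\ge0$ and $w\in\{u,\ell\p_tu,\ell\p_iu\}$,
\begin{equation}\label{int}
\sup_s\sum_{|\alpha|\le k}\|\p_{s,\xi}^\alpha w(s)\|_{L^2_\xi(\operatorname{supp}\tilde\chi_Q)}\le C\Big(\frac ST\Big)^dSL\Big(1+\frac\ell S\Big)^{-\kappa_0}\|h\|_{H^k_{Q'}} .
\end{equation}
By density we may take $h$ smooth.

Suppose first that $\ell\le64S$ and $S>t_0$. The function $v=\bar t^{\mu/2}u$ solves
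\[
\Box v=\bar t^{\mu/2}\tilde\chi_{Q'}h+\tfrac14\mu(\mu-2)\bar t^{-2}v .
\]
Each commutator $[\Box,\Gamma]$ is $0$ or $2\Box$. Also $|\Gamma^\alpha\bar t^{\theta}|\le Ct^\theta$ in the cone, for every real $\theta$. Hence Lemma \ref{energy} applies to $V=(\Gamma^\alpha v)_{|\alpha|\le k}$, with
\[
\|G\|_{L^2}\le CS^{\mu/2}(S^NL)^{1/2}\|h\|_{H^k_{Q'}}.
\]
Returning to $u$ and to the measure $d\xi$ gives the factor $T^{-\mu/2}(T^{N-1}\ell)^{-1/2}$. This yields \eqref{int}.

If $\ell\le64S$ and $S=t_0$, then $L\asymp1$. The usual energy inequality and the equation bound all derivatives of $v$ of order at most $k+1$, in $L^\infty_tL^2_x$ on $t\le2t_0$, by $C\|h\|_{H^k_{Q'}}$. We then apply the previous argument, with $L=S$, to $\eta(t)v$. Here $\eta$ vanishes near $t_0$ and equals $1$ for $t\ge2t_0$.

Suppose now that $\ell>64S$. Let $(t,x)$ be in the block $Q$ and $(t',x')$ in the block $Q'$. Then $y\ge16S$ and $r'=|x'|\le t'\le2S$. The variable in the fundamental solution \eqref{K} is
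\[
z=\frac{(t^2-r^2)-2(tt'-x\cdot x')+(t'^2-r'^2)}{4\bar t\,\bar t'} .
\]
Since $0\le2(tt'-x\cdot x')\le8tS\le\frac12(t^2-r^2)$, we have $z\ge1$ and $z\asymp\ell/S$. Each $\Gamma$ maps $t^2-r^2$ to a constant multiple of itself, and maps linear functions to linear functions. Hence $|\Gamma^\alpha z|\le Cz$. By \eqref{K} and \eqref{Psi}, for every $\alpha$,
\[
|\Gamma^\alpha u(t,x)|\le CS^\mu(TS)^{-d}(\ell/S)^{-\kappa_0}\|\tilde\chi_{Q'}h\|_{L^1(dx\,dt)} .
\]
The last norm is at most $CS^NL\|h\|_{H^0_{Q'}}$, and $\mu+N=2d+1$. So \eqref{int} holds in this case too.

\smallskip\noindent\textbf{Step 2: interpolation.} Interpolate \eqref{int} between $k=0$ and an integer $k\ge\sigma$. We do this for the linear map $h\mapsto\tilde\chi_Qw\in H^k_Q$ and, for each fixed $s$, for the map $h\mapsto(\tilde\chi_Qw)(s)\in H^k(\R^N)$. Under (H1) we have $H^\sigma(\R^N)\subset L^\infty$. Taking $h=\chi_{Q'}F$ and summing over $Q'$ proves the lemma. Under (H2) the same argument works when neither block is central, because radial $H^1$ functions supported in a fixed annulus are bounded.

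\smallskip\noindent\textbf{Step 3: central blocks under (H2).} Let $U$ be supported in a fixed ball, with zero data at the start of a time interval of bounded length. The local energy estimate (see \cite{HWY1}) states that
\[
\sup_s\|\p U(s)\|_{L^2}+\big\||\xi|^{-\gamma}\p U\big\|_{L^2}\le C\big\||\xi|^\gamma\Box U\big\|_{L^2}.
\]
It implies that, for a bounded coefficient $c(s)$,
\begin{equation}\label{LE}
\|U\|_*\le C[G]_*,\qquad\mbox{where }G=\Box U+c(s)U_s .
\end{equation}
Indeed, apply the estimate to $U$ and $\nabla_\xi U$, and treat $c(s)U_s$ by Gronwall's lemma. Then recover $U_{ss}$ from the equation. This uses $\||\xi|^{-\gamma}G\|_{L^2}\le C[G]_*$, which is Hardy's inequality, and $\sup_s\|G(s)\|_{L^2}\le C[G]_*$, which follows by differentiating $\|G(s)\|_{L^2}^2$.

Let $Q$ be central and $h\in H^1_{Q'}$. Apply \eqref{LE} to $U=\tilde\chi_Qu$. The commutator with $\tilde\chi_Q$ is controlled by \eqref{int} with $k=1$. The other term of $G$ is $T^2\tilde\chi_Q\tilde\chi_{Q'}h$, which vanishes unless $S\asymp L\asymp T$. Hence $\|u\|_Q$ is bounded by the right side of \eqref{int} with $k=1$.

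It remains to treat $u=E(\chi_{Q'}F)$ with $Q'$ central. Apply \eqref{LE} at scale $S$ on $t\le32S$. This gives $\|u\|_Q\le CS^2[F]_{Q'}$ for $T\le16S$, as required, since $\ell\asymp S$ on the blocks where $u\neq0$. For $T>16S$, choose $\eta$ equal to $0$ for $t\le2S$ and to $1$ for $t\ge4S$. On the block $Q$ we have $u=\eta u=E([P,\eta]u)$. The new source lies in boundedly many blocks with both parameters comparable to $S$. Its unweighted $H^1$ norms on these blocks are at most $C[F]_{Q'}$. So we are back in the cases already treated.
\end{proof}

For the nonlinear terms we use a theorem of Kateb \cite{Ka}; see also \cite{Bo}. If $\theta>1$ and $0<\sigma<\theta+\frac12$, then $h\mapsto|h|^\theta$ maps bounded sets of real-valued functions in $H^\sigma(\R^n)\cap L^\infty(\R^n)$ to bounded sets. By homogeneity,
\begin{equation}\label{Kat}
\big\||h|^\theta\big\|_{H^\sigma}\le C\big(\|h\|_{H^\sigma}+\|h\|_{L^\infty}\big)^\theta .
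\end{equation}
The same holds on a half-space, since extension by higher-order reflection is bounded on both spaces.

\begin{lem}\label{nonlin}
For every block $Q=(T,\ell)$,
\[
\big[|u_t|^p\big]_Q\le C\ell^{-p}\|u\|_Q^p,\qquad \big[|u|^q\big]_Q\le C\|u\|_Q^q .
\]
\end{lem}

\begin{proof}
Since $\chi_Q|w|^\theta=\chi_Q|\tilde\chi_Qw|^\theta$, this follows from \eqref{Kat}, except on central blocks under (H2). On such a block let $U=\tilde\chi_Qu$. The radial inequality $|h(\xi)|\le C|\xi|^{-(N-2)/2}\|\nabla h\|_{L^2}$, followed by an integration in $|\xi|$, gives
\begin{equation}\label{rad}
|\p U|\le C|\xi|^{-\frac{N-2}2}\|U\|_*,\qquad |U|\le C|\xi|^{-\beta}\|U\|_* .
\end{equation}
By \eqref{gam}, it follows that
\[
|U_s|^{p-1}\le C|\xi|^{-2\gamma}\|U\|_*^{p-1},\qquad |U|^{q-1}\le C|\xi|^{-1-2\gamma}\|U\|_*^{q-1}.
\]
The chain rule finishes the proof. For the second term we also use Hardy's inequality $\||\xi|^{-1-\gamma}h\|_{L^2}\le C\||\xi|^{-\gamma}\nabla h\|_{L^2}$.
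\end{proof}

\begin{lem}\label{sum}
Let $\rho>0$, $\kappa<\kappa_0$, $\kappa\le\rho$ and $\tau\le\rho-\kappa$. Assume that $\tau<0$ if $\kappa=\rho$. Then, summing over all blocks $(S,L)$ with $L\le16\ell$,
\[
\sum S^{-\rho}L^\tau(1+\ell/S)^{-\kappa_0}\le C\ell^{-\kappa}.
\]
\end{lem}

\begin{proof}
The sum of $L^\tau$ over $L$ is at most $C\min\{\ell,S\}^{\rho-\kappa}$. So the terms with $S\ge\ell$ contribute at most $C\ell^{\rho-\kappa}\sum_{S\ge\ell}S^{-\rho}$. The others contribute at most $C\ell^{-\kappa_0}\sum_{S\le\ell}S^{\kappa_0-\kappa}$. Both sums are geometric.
\end{proof}

\section{Proof of Theorem \ref{blow}}\label{sblow}

In this section we write $t$ in place of $1+t$, so the data are given at $t=1$. Let $u$ be a weak solution, and let $\cF=\cF(u)$. For every $\varphi\in C^\infty(\R^N)$, the function $w=\int u\varphi\,dx$ satisfies
\begin{equation}\label{mom}
(t^\mu w')'=t^\mu\int(u\Delta\varphi+\cF\varphi)\,dx .
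\end{equation}

\smallskip\noindent\textbf{Step 1: the light cone.} This step recovers estimates of \cite{HH}. As in \cite{YZ}, take $\varphi(x)=\int_{S^{N-1}}e^{x\cdot\omega}d\omega$. Then $\Delta\varphi=\varphi$ and $c\le\varphi\le C(1+r)^{-m}e^r$. Hence
\begin{equation}\label{phi}
\int_{r\le t+R}\varphi^\theta dx\le Ce^{\theta t}t^{N-1-m\theta}\qquad(\theta\ge1).
\end{equation}
By \eqref{mom}, $w''+\mu t^{-1}w'-w=\int\cF\varphi\,dx$, and $w(1),w'(1)\ge c\e$. So \eqref{ode} gives
\[
t^{\mu/2}e^{-t}w'(t)\ge Z(t):=c\e+c\int_1^ts^{\mu/2}e^{-s}\int\cF\varphi\,dx\,ds .
\]
H\"older's inequality and \eqref{phi} with $\theta=1$ yield $Z'\ge ct^{-d(p-1)}Z^p$. Integrating this inequality proves \eqref{life1} when $d\le N+1$.

We also have $w,w'\ge c\e t^{-\mu/2}e^t$ for $t\ge2$. Using \eqref{phi} with $\theta=p'$ and $\theta=q'$, we obtain, for $t\ge2$,
\begin{equation}\label{low}
\int|u_t|^pdx\ge c\e^pt^{N-1-dp},\qquad \int|u|^qdx\ge c\e^qt^{N-1-dq}.
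\end{equation}

\smallskip\noindent\textbf{Step 2: upper bounds.} Let $\cM=\int u\,dx$ and $\cN=\int\cF\,dx$. Then $(t^\mu\cM')'=t^\mu\cN$. Hence $\cM$ is increasing and $\cM\ge c\e$. Below, $T\ge2$ and $u$ exists on $[1,4T]$. Integrating twice, we get
\begin{equation}\label{incr}
\cM(4T)-\cM(2T)\ge cT\int_T^{2T}\cN\,dt .
\end{equation}
Take $\eta\in C_0^\infty((\frac12,4))$ with $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. Multiply $\cM''+\mu t^{-1}\cM'=\cN$ by $\eta(t/T)^k$, with $k$ large, and integrate by parts once or twice. This bounds $\int\cN\eta^kdt$ by
\[
CT^{-1}\int|\cM'|\eta^{k-1}dt\qquad\mbox{and by}\qquad CT^{-2}\int\cM\eta^{k-2}dt .
\]
We have $|\cM'|\le Ct^{N/p'}\cN^{1/p}$ and, if $b=1$, $\cM\le Ct^{N/q'}\cN^{1/q}$. So H\"older's inequality gives
\begin{equation}\label{up}
\int_T^{2T}\cN\,dt\le CT^{N+1-p'},\qquad \int_T^{2T}\cN\,dt\le CT^{N+1-2q'}\ \mbox{ if }b=1 .
\end{equation}
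For $b=1$, comparison with \eqref{low} yields $\e^\theta T^{\frac2{q-1}-(d\theta-1)}\le C$ for $\theta=p$ and $\theta=q$. The first choice proves \eqref{life2}. The second proves blow-up for $q<q_S(N+\mu)$.

\smallskip\noindent\textbf{Step 3: the interior of the cone.} Let $I=\int|x|^2u\,dx$. By \eqref{mom}, $(t^\mu I')'\ge2Nt^\mu\cM$, and $I'(1)\ge0$. Hence, for $T\le t\le2T$,
\[
cT\cM(T/2)\le I'(t)=\int|x|^2u_t\,dx\le CT^{2+N/p'}\cN(t)^{1/p}.
\]
Together with $\cM\le Ct^{N/q'}\cN^{1/q}$, this gives
\begin{equation}\label{inner}
T\int_T^{2T}\cN\,dt\ge cT^\delta\cM(T/2)^\theta
\end{equation}
for $(\theta,\delta)=(p,1-(N+1)(p-1))$ and, if $b=1$, for $(\theta,\delta)=(q,2-N(q-1))$. In both cases, \eqref{up} bounds the left side by $CT^{-\delta/(\theta-1)}$. Therefore
\[
T^\delta\cM(T/2)^{\theta-1}\le C .
\]
If $\delta>0$, we get $T\le C\e^{-(\theta-1)/\delta}$.

If $\delta=0$, the numbers $M_i=\cM(8^i)$ are bounded by $C$. By \eqref{incr} and \eqref{inner}, they satisfy $M_{i+1}\ge M_i+cM_i^\theta$. These two facts imply $M_i^{1-\theta}-M_{i+1}^{1-\theta}\ge c$. Hence $i\le C\e^{1-\theta}$, and $T_\e\le\exp(C\e^{1-\theta})$.

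This proves \eqref{life1} when $d>N+1$. It also proves blow-up for $b=1$ and $q\le1+2/N$.

\smallskip\noindent\textbf{Step 4: the case $b=1$, $q=q_S(N+\mu)$.} Here $d(q-1)=1+1/q$. We superpose test functions, as in \cite{IS,TL}. Let $k_-$ be the decaying function of the Appendix. For $1/T\le\zeta\le1$, put $k_\zeta(t)=k_-(\zeta t)$ and $w_\zeta=\int u\varphi(\zeta x)\,dx$. Then
\[
\big(t^\mu(k_\zeta w_\zeta'-k_\zeta'w_\zeta)\big)'=t^\mu k_\zeta\int\cF\varphi(\zeta x)\,dx,
\]
and $k_\zeta w_\zeta'-k_\zeta'w_\zeta\ge0$ at $t=1$. Integrate over $[1,t]$, average over $t\in[T,2T]$ against a smooth bump, and integrate by parts to remove $w_\zeta'$.

Let $y=t+R+1-r$, so that $y\ge1$ on the support of $u$. Treating $r\ge t/2$ and $r\le t/2$ separately, we find $e^{-\zeta t}\varphi(\zeta x)\le C(\zeta t)^{-m}e^{-\zeta y/4}$ there. Thus
\[
\int_1^Tt^\mu k_\zeta\,\cN\,dt\le CT^{\mu-1}\zeta(\zeta T)^{-d}\int_T^{2T}\!\!\int|u|e^{-\zeta y/4}dx\,dt .
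\]
Multiply by $\zeta^{d-1-1/q}$ and integrate over $[1/T,1]$. On the left, keep only $2\le t\le T/2$ and $\frac1{2t}\le\zeta\le\frac1t$. By \eqref{low}, the left side is at least
\[
c\int_2^{T/2}t^{\mu-d+1/q}\cN\,dt\ge c\e^q\log(T/4).
\]
By H\"older's inequality and \eqref{up}, the right side is at most
\begin{align*}
CT^{\mu-1-d}\int_T^{2T}\!\!\int|u|y^{-1/q'}dx\,dt&\le CT^{\mu-1-d}\,T^{\frac{N+1-2q'}q}(T^N\log T)^{1/q'}\\
&=C(\log T)^{1/q'} .
\end{align*}
So $T$ is bounded, and Theorem \ref{blow} is proved.\qed

\section{Proof of Theorems \ref{comb} and \ref{der}}\label{sex}

We return to the notation of Section \ref{aux}, and put $\rho_\theta=d(\theta-1)-1$.

Let $u^0$ solve $Pu^0=0$ with data $(\e f,\e g)$. We can write $u^0=\e\phi-\e E(P\phi)$, where $\phi$ is $f+(t-t_0)g$ multiplied by a cutoff in time. So Lemma \ref{block} gives
\[
T^d\|u^0\|_{(T,\ell)}\le C\e\ell^{-\kappa_0}.
\]
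Let $t_0\le T_*\le\infty$, and let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\Phi(u)=u^0+E\big(\eta(t/T_*)\cF(u)\big).
\]
Given a positive function $W$, let $\mathcal X$ be the set of $u$ supported in $\{y\ge1\}$, and radial under (H2), such that $T^d\|u\|_{(T,\ell)}\le W(\ell)$ for all blocks. By Lemmas \ref{block} and \ref{nonlin}, every $u\in\mathcal X$ satisfies $T^d\|\Phi(u)\|_{(T,\ell)}\le\widetilde W(\ell)$, where
\begin{multline}\label{W}
\widetilde W(\ell)=C\e\ell^{-\kappa_0}\\
+C\sum_{S\le4T_*,\ L\le16\ell}\Big(1+\frac\ell S\Big)^{-\kappa_0}\Big(S^{-\rho_p}L^{1-p}W(L)^p+b\,S^{-\rho_q}L\,W(L)^q\Big).
\end{multline}

We claim that \emph{if $\widetilde W\le W$, then a weak solution exists on $[t_0,T_*)$.}

Give $\mathcal X$ the topology of convergence of $(u,u_t)$ in $L^2$ on bounded sets. The set $\mathcal X$ is nonempty and convex. It is compact by Rellich's theorem and the lower semicontinuity of the norms. All the functions $\cF(u)$ with $u\in\mathcal X$ are dominated by one function that is square integrable on bounded sets. Under (H2) this follows from \eqref{rad}, because $(N-2)p<N$ and $2\beta q<N$. Dominated convergence and the energy inequality then show that $\Phi:\mathcal X\to\mathcal X$ is continuous. The Schauder--Tychonoff theorem gives a fixed point. It lies in $C_tH^1\cap C^1_tL^2$, since its source is locally in $L^2$. This proves the claim.

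It remains to choose $W$. Below, $A$ is a large constant, fixed before $\e$, and $C$ does not depend on $A$ or $B$. Recall that $\ell\ge1/4$.

\smallskip\noindent\textbf{First case ($b=1$, $\lambda\ge4$).} Since $p>p_c$, we have $\frac1{p-1}<\min\{d,N+1\}$. In particular $\rho_p>0$. Since $q>q_c$, we have $\frac2{q-1}<\min\{dq-1,N\}$. The first of these two bounds is equivalent to $\rho_q>1/q$, so that also $\frac2{q-1}<2d$. Put
\[
\kappa=\max\Big\{\frac2{q-1},\ \frac1{p-1}-1\Big\}-d .
\]
The inequalities above and \eqref{equiv} give
\[
\kappa<\kappa_0,\qquad \kappa<\rho_q,\qquad \kappa\le\rho_p .
\]
Take $T_*=\infty$ and $W=A\e\ell^{-\kappa}$. We apply Lemma \ref{sum} to the two terms in \eqref{W}.

For the first term, $\tau=1-p(1+\kappa)$. The condition $\tau\le\rho_p-\kappa$ reads $(p-1)(d+\kappa+1)\ge1$, which holds. If $\kappa=\rho_p$, then $\kappa>0$ and so $\tau<0$. For the second term, $\tau=1-q\kappa$. The condition $\tau\le\rho_q-\kappa$ reads $(q-1)(d+\kappa)\ge2$, which also holds. Therefore, for small $\e$,
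\[
\widetilde W\le C\big(\e+(A\e)^p+(A\e)^q\big)\ell^{-\kappa}\le W .
\]

\smallskip\noindent\textbf{Second case ($b=1$, $\lambda<4$).} Let $\kappa=\frac2{q-1}-d$. Now
\[
0<\rho_p<\kappa<\min\{\kappa_0,\rho_q\}.
\]
Put $\delta=(q-1)(\kappa-\rho_p)=\frac{4-\lambda}2$, and take
\[
W=A\e\ell^{-\kappa}+B\e^p\ell^{-\rho_p},
\]
with $\e$ so small that $B\e^{p-1}\le A$. Then $W\le CA\e\ell^{-\rho_p}$. By Lemma \ref{sum}, with $\rho_p$ in place of $\kappa$, the first term of \eqref{W} contributes at most $C(A\e)^p\ell^{-\rho_p}$.

In the second term, use $L\le4T_*$ to write
\[
LW(L)^q\le C(A\e)^qL^{1-q\kappa}+C(B\e^p)^qT_*^\delta L^{1-q\rho_p-\delta}.
\]
Since $1-q\kappa=\rho_q-\kappa$ and $1-q\rho_p-\delta=\rho_q-\rho_p$, Lemma \ref{sum} applies to both parts. We obtain
\[
\widetilde W\le C\big(\e+(A\e)^q\big)\ell^{-\kappa}+C\big((A\e)^p+(B\e^p)^qT_*^\delta\big)\ell^{-\rho_p}.
\]
Choose $A=2C$ and $B=2CA^p$, and define $T_*$ by $(B\e^p)^qT_*^\delta=(A\e)^p$. Then $\widetilde W\le W$ for small $\e$, and $T_*=c\,\e^{-p(q-1)/\delta}$. Theorem \ref{comb} is proved.

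\smallskip\noindent\textbf{Third case ($b=0$).} Let $\nu=1+d-d_*$, so that $\nu\ge1$ and $-\kappa_0\le\nu$. Take $W=A\e\ell^\nu$. Since $L\le S$,
\[
S^{-\rho_p}L^{1-p+p\nu}=S^{-\rho_p}L^{(p-1)(d-d_*)}L^\nu\le S^{1-d_*(p-1)}L^\nu .
\]
Moreover,
\[
(1+\ell/S)^{\nu}\sum_{L\le\min\{16\ell,S\}}L^\nu\le C\ell^\nu .
\]
Hence
\[
\widetilde W\le C\Big(\e+(A\e)^p\sum_{S\le4T_*}S^{1-d_*(p-1)}\Big)\ell^\nu .
\]
If $p>p_c$, the sum converges and we take $T_*=\infty$. If $p=p_c$, the sum is at most $C\log(4T_*)$. If $p<p_c$, it is at most $CT_*^{1-d_*(p-1)}$. In each case $\widetilde W\le W$ as long as $\e^{p-1}$ times the sum is small. This proves Theorem \ref{der}.\qed

\section{Proof of Theorem \ref{high}}\label{shigh}

We use the original time variable. The idea is that a zero of $u_t$ emits a weak singularity, which then focuses at the origin. Other obstructions caused by rough nonlinearities are studied in \cite{PiT}.

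Choose radial $f,g\in C_0^\infty$ with $f=r^2$ and $g=r_0^2-r^2$ for $r\le2r_0$, where $r_0<1/4$ is small. In the cone $t+r\le2r_0$, the linear solution $u^L$ with data $(f,g)$ has the form $A_0(t)+A_1(t)r^2$. The equations for $A_0$ and $A_1$ give $u^L_{tt}=2N+O(r_0)$ there.

Let $\tilde u$ solve \eqref{G} with the polynomial nonlinearity $(\tilde u_t)^p$ in place of $|\tilde u_t|^p$. For small $\e$, it is smooth on $[0,1]$ and equals $\e u^L+O(\e^p)$ in $C^2$. Hence, in the same cone,
\[
\tilde u_t-\e(r_0^2-r^2)\asymp\e t .
\]
Fix $\e$; constants may now depend on it. Put
\[
v=t+r-r_0,\qquad h=|\tilde u_t|^p-(\tilde u_t)^p\ge0 .
\]
For $v\le r_0$, the function $h$ vanishes unless $r>r_0$, in which case $t<v$. For $0<v\le r_0$ we have $h\le Cv^p$, and $h\ge cv^p$ when $t\le cv$.

Suppose that $u$ is a weak solution on $[0,1)$ with $u_t$ bounded. By uniqueness, $u$ is radial. The difference $w=u-\tilde u$ has zero data and solves $\Box w=Bw_t+h$, with $B$ bounded. By the energy inequality in a backward cone, $w=0$ for $v\le0$. The functions $\phi=r^mw$ and $Z_\pm=\p_\pm\phi$ satisfy
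\[
\p_\mp Z_\pm=\tfrac12B(Z_++Z_-)-m(m-1)r^{-2}\phi+r^mh .
\]
Let $K$ be large, and then let $\ell$ be small. Consider
\[
D=\{t\ge0,\ 0\le v\le\ell,\ t-r\le r_0-2K\ell\}.
\]
On $D$ we have $r\ge K\ell$, so the right side above is bounded. We may therefore integrate along almost every characteristic, and $M=\operatorname{ess\,sup}_D|Z_+|$ is finite.

Outgoing characteristics cross $D$ in time at most $\ell/2$, and they start where $\phi=Z_-=0$. Hence, on $D$,
\[
|\phi|\le\ell M,\qquad |Z_-|\le C(\ell+\ell^2r^{-2})M+C\ell^{p+1}\mathbf 1_{\{t\le\ell\}} .
\]
Now integrate along incoming characteristics from $t=0$. This gives
\[
Z_+=\int\exp\Big(\tfrac12\int B\Big)r^mh\,dt+O\big((\ell+K^{-1})M+\ell^{p+2}\big).
\]
The integral is at most $C\ell^{p+1}$. It is at least $c\ell^{p+1}$ when $v\ge\ell/2$ and $t\ge\ell$. These constants do not depend on $K$ or $\ell$. So, for $K$ large and $\ell$ small, $M\le C\ell^{p+1}$, and
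\[
2r^mw_t=Z_++Z_-\ge c\ell^{p+1}\quad\mbox{on }D\cap\{v\ge\ell/2,\ r\le2K\ell\}.
\]
This set has positive measure, so $\|w_t\|_{L^\infty}\ge cK^{-m}\ell^{p+1-m}$. Since $m>p+1$, letting $\ell\to0$ gives a contradiction.\qed

\section{Appendix}

The facts about special functions used here can be found in \cite[Chapters 10 and 15]{NIST}.

Let $\nu=\frac{\mu-1}2$, $k_+(t)=t^{-\nu}I_\nu(t)$ and $k_-(t)=t^{-\nu}K_\nu(t)$. These functions solve $k''+\mu t^{-1}k'=k$, and $k_-k_+'-k_+k_-'=t^{-\mu}$. The functions $k_+,k_+'$ are positive and increasing, while $k_-,-k_-'$ are positive and decreasing. For $t\ge1$,
\[
k_\pm\asymp\pm k_\pm'\asymp t^{-\mu/2}e^{\pm t}.
\]
Suppose that $w''+\mu t^{-1}w'-w=n\ge0$, with $w(1),w'(1)\ge0$. In the variation of constants formula for $w'(t)$, the coefficient of $w(1)$ is $k_+'(1)k_-'(t)-k_-'(1)k_+'(t)\ge0$. The kernel is
\[
s^\mu\big(k_-(s)k_+'(t)-k_+(s)k_-'(t)\big)\ge s^\mu k_-(s)k_+'(t).
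\]
Therefore
\begin{equation}\label{ode}
t^{\mu/2}e^{-t}w'(t)\ge cw'(1)+c\int_1^ts^{\mu/2}e^{-s}n(s)\,ds .
\end{equation}

We turn to the fundamental solution $K(t,t',x)$ of $P$, for which
\[
EF(t)=\int_{t_0}^tK(t,t',\cdot)*F(t')\,dt'.
\]
Put $z=((t-t')^2-|x|^2)/(4\bar t\,\bar t')$. Let $\Psi_0(z)={}_2F_1(\frac\mu2,1-\frac\mu2;1;-z)$ for $z>0$, and $\Psi_0(z)=0$ for $z<0$. For $N=1$, Riemann's classical formula is $K=\frac12(\bar t'/\bar t)^{\mu/2}\Psi_0(z)$; see \cite{Pal,LXY}. For general $N$,
\begin{equation}\label{K}
K=\tfrac12(4\pi)^{-m}\,\bar t'^{\,\mu}(\bar t\,\bar t')^{-d}\,\Psi(z),
\end{equation}
where the distribution $\Psi$ is the Riemann--Liouville derivative of order $m$ of $\Psi_0$.

Indeed, integration in $x_2,\dots,x_N$ acts on functions of $z$ as $(4\pi\bar t\,\bar t')^m$ times the Riemann--Liouville integral of order $m$. So the Fourier transform of \eqref{K}, which is radial, agrees on the first axis with the one-dimensional multiplier. That multiplier does not depend on the dimension, which proves \eqref{K}.

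Termwise differentiation and analytic continuation give, for $z>0$,
\[
\Psi(z)=z^{-m}\,\mathbf F\big(\tfrac\mu2,1-\tfrac\mu2;1-m;-z\big),
\]
where $\mathbf F$ is the regularized hypergeometric function. Thus $\Psi$ solves an equation with a regular singular point at infinity, where the exponents are $m+\frac\mu2=d$ and $m+1-\frac\mu2=N-d$. They coincide only when $\mu=1$, and only then can the leading term contain a logarithm. Consequently,
\begin{equation}\label{Psi}
|(z\p_z)^i\Psi(z)|\le C_iz^{-\kappa_0}\qquad(z\ge1,\ i\ge0).
\end{equation}

\end{document}
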